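\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{Sparse Factor Analysis via Degree Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{factor analysis model, dimension, Laplace expansion, degree sequence, Gr\"obner basis}
\subjclass{62H25, 62R01, 13P10, 05C07}

\begin{document}

\begin{abstract}
In a sparse factor analysis model, a bipartite graph prescribes which latent factors may act on which observed variables. Drton, Grosdos, Portakal and Sturma bounded the dimension of such a model from above and from below by counting pairs of observed variables. We derive both bounds from one Laplace expansion. The upper bound holds because a nonzero sum has a term. The lower bound holds because a star with at most one extra edge is determined by its degrees, so that the corresponding term cannot cancel. This argument also removes the triangularity assumption from the lower bound. Moreover, we give short direct proofs of their theorems on the variety and on Gr\"obner bases of sparse two-factor models.
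\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Factor analysis attributes the dependence among many measurements to a few hidden causes, and it has long been a standard method in psychology and the social sciences \cite{Har76}. The model expresses an observed random vector $X=(X_v)_{v\in V}$ as
\[
X=\Lambda Y+\varepsilon ,
\]
where the factors $(Y_h)_{h\in\HH}$ have variance one, and all factors and noise terms are independent. The covariance matrix of $X$ is then $\Sigma=\Omega+\Lambda\Lambda^\top$ with $\Omega$ diagonal. The model is \emph{sparse} if prescribed entries of the loading matrix $\Lambda=(\lambda_{vh})$ are zero.

Models without prescribed zeros were studied algebraically in \cite{DSS07,Sul09}. The sparse case was taken up by Drton, Grosdos, Portakal and Sturma \cite{DGPS25}. They showed that the dimension can be smaller than a count of parameters suggests, and they enclosed it between two combinatorial bounds. Their upper bound is proved by an augmenting path argument in four steps. Their lower bound requires the zero upper triangular assumption (ZUTA), and it is proved by two rounds of row reduction of the Jacobian at a special point. Subsequent work includes the computation of the bounds \cite{Kor25} and criteria for identifiability \cite{SKPD25}. In this paper, we read off both bounds from the monomials in a minor of the Jacobian.

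\begin{example}
In the model for five socio-economic variables in \cite[Example~1.1]{DGPS25}, the first factor acts on the variables $1,3,4,5$ and the second on $2,4,5$. Assign the pairs $13,14,15,34$ to the first factor and the pairs $24,25,45$ to the second. The Jacobian determinant of these seven covariances with respect to the seven loadings is
\[
\pm\,(2\lambda_{11}^2\lambda_{31}\lambda_{41})\,(2\lambda_{22}\lambda_{42}\lambda_{52}),
\]
so the model has dimension $5+7=12$. The exponent of $\lambda_{vh}$ is one less than the degree of $v$ in the graph assigned to $h$. In larger models many assignments contribute to the determinant, and we look for one that can be recognized from its degrees.
\end{example}

The tools are classical. Laplace expansions along blocks of columns have been used in rigidity theory since the work of White and Whiteley \cite{WW83}. They also underlie the sub-union theorem of Mohammadi, Sidman and Theran \cite{MST25} on algebraic matroids of joins, from which the upper bound can be deduced as well. Certifying the rank of a Jacobian by a single partition of its rows is the idea of Draisma's tropical bound for joins \cite{Dra08}; see \cite{Ber17,BDG24} for a closely related criterion in matrix completion. Finally, it is well known that threshold graphs are determined by their degrees \cite{MP95}. Our observation is that the sets of pairs in the lower bound of \cite{DGPS25} are threshold graphs of a very simple kind, which makes row reduction unnecessary. None of the results just mentioned is needed in the proofs.

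The paper is organized as follows. Section~\ref{sec:dimension} contains the main result, a short proof of the upper bound (Theorem~\ref{thm:upper}) and of the lower bound (Theorem~\ref{thm:lower}). We obtain the latter in a stronger form that does not assume ZUTA. Section~\ref{sec:invariants}, which is independent of these bounds, treats the two remaining main theorems of \cite{DGPS25}. Theorem~\ref{thm:variety} describes the variety of a two-factor model. Theorem~\ref{thm:groebner} gives a Gr\"obner basis when the factors share two children, again by finding a monomial that cannot cancel. It uses a convention on the numbering of the nodes that is implicit in \cite{DGPS25} and that we show to be necessary. Section~\ref{sec:conclusion} closes with an open question. Statements of \cite{DGPS25} are cited by their numbers in the arXiv version.

\section{Dimension}\label{sec:dimension}

We keep the terminology of \cite{DGPS25}. A \emph{factor analysis graph} $G=(V\cup\HH,D)$ has a finite set $V$ of $p$ observed nodes, a finite set $\HH$ of latent nodes, and directed edges $D\subseteq\HH\times V$. We write $\ch(h)$ for the children of $h\in\HH$ and $\pa(v)$ for the parents of $v\in V$. Let $\R^D$ be the space of real $V\times\HH$ matrices $\Lambda$ with $\lambda_{vh}=0$ for $v\notin\ch(h)$. The model of $G$ is
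\[
F(G)=\{\Omega+\Lambda\Lambda^\top : \Omega \text{ diagonal and positive definite},\ \Lambda\in\R^D\}.
\]
A \emph{pair} is a two-element subset of $V$.

\begin{definition}
A collection $(A_h)_{h\in\HH}$ of sets of pairs is \emph{valid} if the sets $A_h$ are pairwise disjoint, every pair in $A_h$ is contained in $\ch(h)$, and $|A_h|\le|\ch(h)|$ for all $h$.
\end{definition}

We view a set or multiset $A$ of pairs as a graph on $V$. For a vector $x=(x_v)_{v\in V}$ we write
\[
x^A=\prod_{\{u,w\}\in A}x_ux_w=\prod_{v\in V}x_v^{\deg_A(v)}.
\]
For $U\subseteq V$, let $N[A,U]$ be the $A\times U$ incidence matrix, whose $(e,v)$ entry is $1$ if $v\in e$ and $0$ otherwise. The empty matrix has determinant $1$.

The dimension of $F(G)$ is the generic rank of the Jacobian of $(\Omega,\Lambda)\mapsto\Sigma$. Each diagonal entry $\omega_{vv}$ of $\Omega$ occurs only in $\sigma_{vv}$. Hence
\[
\dim F(G)=|V|+\rk(B),\qquad\text{where}\quad B_{e,(v,h)}=\lambda_{vh}\,\frac{\partial\sigma_e}{\partial\lambda_{vh}} .
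\]
Here $e$ runs over all pairs and $(v,h)$ over all indices with $v\in\ch(h)$. The loadings are treated as indeterminates, so the scaling of the columns by $\lambda_{vh}$ does not affect the rank. For $e=\{u,w\}$ we have $\sigma_e=\sum_h\lambda_{uh}\lambda_{wh}$. Thus $B_{e,(v,h)}$ equals $\lambda_{uh}\lambda_{wh}$ if $v\in e\subseteq\ch(h)$, and it is zero otherwise.

A minor of $B$ is given by a set $E$ of pairs and by sets $U_h\subseteq\ch(h)$ with $\sum_h|U_h|=|E|$, which select the columns of each latent node. Let $\lambda_h$ be the column of $\Lambda$ indexed by $h$. Laplace expansion along the column blocks $U_h$ shows that the minor equals
\begin{equation}\label{eq:laplace}
\sum_{(A_h)}\ \pm\prod_{h\in\HH}\det N[A_h,U_h]\cdot\lambda_h^{A_h},
\end{equation}
where the sum is over all valid collections with $\bigcup_hA_h=E$ and $|A_h|=|U_h|$ for all $h$. Both bounds follow from this formula.

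\begin{theorem}[{\cite[Theorem~2.9]{DGPS25}}]\label{thm:upper}
For every factor analysis graph $G$,
\[
\dim F(G)\le|V|+\max_{(A_h)\text{ valid}}\ \sum_{h\in\HH}|A_h| .
\]
\end{theorem}

\begin{proof}
Take a nonzero minor of size $\rk(B)$. Its expansion \eqref{eq:laplace} has at least one term, and this term is indexed by a valid collection with $\sum_h|A_h|=\rk(B)$.
\end{proof}

We turn to the lower bound. The graph $G$ satisfies \emph{ZUTA} if the latent nodes can be ordered as $h_1,\dots,h_m$ in such a way that each $h_i$ has a child $v_i$ that is not a child of any $h_j$ with $j>i$. A valid collection is then called \emph{ZUTA-compliant} if each $A_{h_i}$ contains all pairs $\{v_i,w\}$ with $w\in\ch(h_i)\setminus\{v_i\}$. Only the shape of these sets will matter.

\begin{definition}
The \emph{star} with center $c\in V$ and leaves $L\subseteq V\setminus\{c\}$ is the set $\{\{c,w\}:w\in L\}$, where $L$ may be empty. A \emph{near-star} is a star together with at most one extra pair that joins two of its leaves.
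\end{definition}

\begin{theorem}\label{thm:lower}
Let $G$ be any factor analysis graph, and let $(A_h)_{h\in\HH}$ be a valid collection of near-stars. Then
\[
\dim F(G)\ge|V|+\sum_{h\in\HH}|A_h| .
\]
In particular, this holds for every valid ZUTA-compliant collection, which is \cite[Theorem~2.12]{DGPS25}.
\end{theorem}

\begin{proof}
Let $A_h$ have center $c_h$ and leaves $L_h$. If there is no extra pair, put $U_h=L_h$; then $N[A_h,U_h]$ is a permutation matrix. Otherwise put $U_h=L_h\cup\{c_h\}$; expanding along the columns of the nodes of degree one leaves the incidence matrix of a triangle, so $\det N[A_h,U_h]=\pm2$. Hence our collection contributes a nonzero term to \eqref{eq:laplace} for $E=\bigcup_hA_h$.

Suppose that a collection $(A_h')$ contributes the same monomial. Then $A_h'$ has the same degrees as $A_h$, for each $h$. In $A_h'$, the node $c_h$ has $|L_h|$ neighbors, and all other nodes of positive degree lie in $L_h$. So $c_h$ is joined to every node of $L_h$. After these pairs are removed, all degrees are zero, except for degree one at the two ends of the extra pair of $A_h$ if there is one. Thus $A_h'=A_h$. The term therefore does not cancel, and $\rk(B)\ge|E|=\sum_h|A_h|$.

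In a valid ZUTA-compliant collection, $A_{h_i}$ contains the star with center $v_i$ and leaves $\ch(h_i)\setminus\{v_i\}$. By validity it contains at most one more pair, which lies in $\ch(h_i)$. So $A_{h_i}$ is a near-star.
\end{proof}

This completes the proof of both bounds. Finding a lower bound without ZUTA is described as challenging in \cite[Section~2]{DGPS25}. The next example shows that Theorem~\ref{thm:lower} can be sharp for such graphs.

\begin{example}
Let $V=\mathbb{Z}/p\mathbb{Z}$ with $p\ge9$. For each $i\in V$, take a latent node $h_i$ with children $i,i+1,i+2,i+4$. Every observed node has four parents, whereas ZUTA requires $v_1$ to have only one. The near-stars
\[
A_{h_i}=\{\{i,i+1\},\{i,i+2\},\{i,i+4\},\{i+1,i+4\}\}
\]
are disjoint because the $4p$ pairs $\{x,x+d\}$ with $x\in V$ and $1\le d\le4$ are distinct. Theorems~\ref{thm:upper} and~\ref{thm:lower} give $\dim F(G)=5p$.
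\end{example}

\begin{remark}\label{rem:exception}
In Theorem~\ref{thm:lower}, one of the sets $A_h$ need not be a near-star, as long as $N[A_h,V]$ has linearly independent rows. Indeed, choose $U_h$ with $\det N[A_h,U_h]\ne0$. The monomial determines all other sets of the collection as before, and $A_h$ is what remains of $E$.
\end{remark}

\begin{example}
Let $V=\{1,\dots,9\}$, and let $h_1,\dots,h_5$ have the children $\{1,\dots,6\}$, $\{2,\dots,6\}$, $\{3,\dots,6\}$, $\{4,\dots,9\}$ and $\{5,\dots,9\}$. For this graph the two bounds of \cite{DGPS25} differ, and the dimension was found by computer \cite[Example~2.18]{DGPS25}. Consider the valid collection
\begin{gather*}
A_{h_1}=\{12,13,14,15,16,56\},\qquad A_{h_2}=\{23,24,25,26,46\},\qquad A_{h_3}=\{34,35,36,45\},\\
A_{h_4}=\{48,49,89,47,59,69\},\qquad A_{h_5}=\{57,67,78,79,58\}.
\end{gather*}
The set $A_{h_4}$ is a triangle with three pendant edges, so its incidence matrix has independent rows. The other four sets are near-stars. There are $26=|D|$ pairs in total, so Remark~\ref{rem:exception} and Theorem~\ref{thm:upper} give $\dim F(G)=35$.
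\end{example}

\section{Algebraic Invariants of Two-Factor Models}\label{sec:invariants}

From now on, $\HH=\{h_1,h_2\}$ and $V=\{1,\dots,p\}$. For $r=1,2$, let $V_r$ be the set of nodes whose only parent is $h_r$, and let $V_0$ be the set of nodes without parents. The \emph{ideal of invariants} $I(G)$ consists of the polynomials in $R=\R[\sigma_{uv}:u<v]$ that vanish on $F(G)$. We identify $\sigma_{vu}$ with $\sigma_{uv}$.

\subsection{Variety}

We use two ideals of $\R[\sigma_{uv}:u\le v]$. The ideal $M_{p,2}$ is generated by the $3\times3$ minors of the symmetric matrix $\Sigma$. The ideal $M_{\le1}(G)$ is generated by the minors $\det\Sigma_{S,T}$ with $|\pa(S)\cap\pa(T)|<|S|=|T|\le2$, where $\pa(S)=\bigcup_{v\in S}\pa(v)$. Varieties $\mathbb{V}(\cdot)$ are taken over $\CC$.

\begin{theorem}[{\cite[Theorem~3.4]{DGPS25}}]\label{thm:variety}
We have $\mathbb{V}(I(G))=\mathbb{V}\big((M_{p,2}+M_{\le1}(G))\cap R\big)$.
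\end{theorem}

\begin{proof}
Let $W=\mathbb{V}(M_{p,2}+M_{\le1}(G))$ and $\mathcal{L}=\{\Lambda\Lambda^\top:\Lambda\in\CC^D\}$, and let $\pi$ be the projection that forgets the diagonal. The left-hand side is $\overline{\pi(\mathcal{L})}$, since $\R^D$ is Zariski dense in $\CC^D$. The right-hand side is $\overline{\pi(W)}$, since an elimination ideal cuts out the closure of the projection \cite[Chapter~3, \S2]{CLO15}. It suffices to show that $W=\overline{\mathcal{L}}$. If $\Sigma\in\mathcal{L}$, then $\Sigma_{S,T}=\Lambda_{S,H}\Lambda_{T,H}^\top$ with $H=\pa(S)\cap\pa(T)$, so $\rk\Sigma_{S,T}\le|H|\le2$. Thus $\overline{\mathcal{L}}\subseteq W$.

Conversely, let $\Sigma\in W$. Diagonalizing the quadratic form, write $\Sigma=XX^\top$ with $X\in\CC^{p\times2}$ and $\rk X=\rk\Sigma$. The two matrices have the same column space, so the rows $x_v$ of $X$ satisfy the same linear relations as the rows of $\Sigma$. The equations in $M_{\le1}(G)$ now show that $x_v=0$ for $v\in V_0$, that the rows indexed by each of $V_1$ and $V_2$ span at most a line, and that $x_ux_w^\top=0$ for $u\in V_1$ and $w\in V_2$. Hence there are scalars $s,t,c_v$ with
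\[
x_v=c_v\,(s,t)\quad\text{for }v\in V_1,\qquad x_v=c_v\,(-t,s)\quad\text{for }v\in V_2 .
\]
If $s^2+t^2\ne0$, then $Q=(s^2+t^2)^{-1/2}\left(\begin{smallmatrix}s&-t\\t&s\end{smallmatrix}\right)$ satisfies $QQ^\top=I_2$ and $XQ\in\CC^D$, so $\Sigma\in\mathcal{L}$. If $s^2+t^2=0$, perturb $s$ while fixing $t$, the $c_v$ and the remaining rows. This exhibits $\Sigma$ as a limit of points of $\mathcal{L}$.
\end{proof}

\subsection{Gr\"obner Basis}

Place the nodes $1,\dots,p$ in this order on a circle. Two pairs \emph{meet} if their chords have a common point, which may be an endpoint. The \emph{length} of $\sigma_{uv}$ is $\min\{|u-v|,\,p-|u-v|\}$. A \emph{circular term order} is a block order in which the variables of each length form a block, and shorter lengths are compared first. For $i<j<k<l$, the binomials
\begin{equation}\label{eq:tetrads}
\underline{\sigma_{ij}\sigma_{kl}}-\sigma_{ik}\sigma_{jl},\qquad\underline{\sigma_{il}\sigma_{jk}}-\sigma_{ik}\sigma_{jl}
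\end{equation}
are called \emph{tetrads}. The next lemma comes from the study of the one-factor ideal in \cite{DST95} and \cite[Chapters~9 and~14]{Stu96}. We include its proof.

\begin{lemma}\label{lem:chords}
\textup{(a)} In every circular term order, the underlined terms in \eqref{eq:tetrads} are the leading terms.

\textup{(b)} Two multisets of pairwise meeting pairs that have the same degrees are equal.
\end{lemma}

\begin{proof}
(a) The four nodes cut the circle into four arcs. The underlined term corresponds to two opposite arcs, and each side of either diagonal $ik$, $jl$ properly contains one of these two arcs. So one underlined variable is strictly shorter than both $\sigma_{ik}$ and $\sigma_{jl}$.

(b) List such a multiset lexicographically as $\{u_1<w_1\},\dots,\{u_d<w_d\}$. No chord is strictly nested in another, so $w_1\le\dots\le w_d$. The first and last chords meet, so $u_d\le w_1$. Hence $u_1,\dots,u_d,w_1,\dots,w_d$ is the sorted list of all endpoints, which depends only on the degrees.
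\end{proof}

Now suppose that $\ch(h_1)\cap\ch(h_2)$ is a pair $J=\{j_1,j_2\}$. We assume that the nodes are numbered so that
\begin{equation}\label{eq:numbering}
\text{no pair contained in $V_1$ or in $V_2$ meets $J$.}
\end{equation}
This is no restriction on the graph, since it holds whenever $j_2=j_1+1$. The convention is not stated in \cite{DGPS25}, but it holds in the example that illustrates the theorem there, and Remark~\ref{rem:numbering} shows that the theorem fails for all other numberings.

\begin{theorem}[{\cite[Theorem~3.13]{DGPS25}}]\label{thm:groebner}
Assume \eqref{eq:numbering}. For every circular term order, the following polynomials form a Gr\"obner basis of $I(G)$:
\begin{enumerate}
\item[(i)] the variables $\sigma_{uv}$ with $\pa(u)\cap\pa(v)=\emptyset$;
\item[(ii)] the tetrads \eqref{eq:tetrads} on four children of the same latent node that do not involve $\sigma_J$;
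\item[(iii)] for distinct $i_1,i_2\in V_1$ and distinct $k_1,k_2\in V_2$, the hexads
\[
\sigma_{i_1i_2}\sigma_{k_1k_2}\sigma_{j_1j_2}-\sigma_{k_1k_2}\sigma_{j_1i_2}\sigma_{j_2i_1}-\sigma_{i_1i_2}\sigma_{j_1k_2}\sigma_{j_2k_1}.
\]
\end{enumerate}
In \textup{(iii)} it suffices to take the hexads in which $j_1i_2$ meets $j_2i_1$ and $j_1k_2$ meets $j_2k_1$. Their leading term is the first one.
\end{theorem}

The proof in \cite{DGPS25} views $I(G)$ as a join of two toric ideals. It bounds the initial ideal by a theorem of Simis and Ulrich \cite{SU00} and computes the join of the two initial ideals by Alexander duality \cite{SS06}. We work with the parametrization instead.

\begin{proof}
Write $a=\lambda_{h_1}$ and $b=\lambda_{h_2}$, and put $\alpha=a_{j_1}a_{j_2}$ and $\beta=b_{j_1}b_{j_2}$. The ideal $I(G)$ is the kernel of the substitution $\varphi\colon\sigma_{uv}\mapsto a_ua_v+b_ub_v$. We have $\varphi(\sigma_J)=\alpha+\beta$, and every other variable is mapped to $a_ua_v$, to $b_ub_v$, or to $0$. So $\varphi$ annihilates (i) and (ii), and it maps a hexad to $a_{i_1}a_{i_2}b_{k_1}b_{k_2}\big((\alpha+\beta)-\alpha-\beta\big)=0$.

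Call a monomial \emph{standard} if no leading term of a listed polynomial divides it. By the division algorithm, it suffices to show that no nontrivial linear combination of standard monomials lies in $\ker\varphi$. By (i), a standard monomial has the form
\[
\sigma_J^{\,n}\prod_{e\in E_1}\sigma_e\prod_{e\in E_2}\sigma_e,\qquad\text{with image}\quad(\alpha+\beta)^n\,a^{E_1}b^{E_2},
\]
where $E_r$ is a multiset of pairs in $\ch(h_r)$ other than $J$. It has two further properties.
\begin{itemize}
\item \emph{Any two pairs of $E_r$ meet.} Otherwise they give the leading term of a tetrad. By \eqref{eq:numbering}, $J$ is not one of its two diagonals, so this tetrad belongs to (ii).
\item \emph{If $n>0$, then for some $r$ no pair of $E_r$ lies in $V_r$.} Otherwise take $\{i_1,i_2\}\in E_1$ in $V_1$ and $\{k_1,k_2\}\in E_2$ in $V_2$. Neither pair meets $J$, so their elements can be ordered as in the last part of the theorem. By Lemma~\ref{lem:chords}(a), that hexad has leading term $\sigma_{i_1i_2}\sigma_{k_1k_2}\sigma_J$, which divides our monomial.
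\end{itemize}

Suppose that a nontrivial combination of standard monomials lies in $\ker\varphi$. Among its monomials choose one, given by $(n,E_1,E_2)$, with $n$ maximal. By symmetry, we may assume that $n=0$ or that no pair of $E_1$ lies in $V_1$. The term $\alpha^na^{E_1}b^{E_2}$ of its image must also occur in the image of a different monomial $(n',E_1',E_2')$ of the combination. Thus
\[
\alpha^n\,a^{E_1}b^{E_2}=\alpha^q\beta^{\,n'-q}\,a^{E_1'}b^{E_2'}\qquad\text{with }0\le q\le n'\le n .
\]
We claim that $q=n$, which is clear if $n=0$. If $n>0$, give $a_v$ weight $1$ for $v\in J$ and weight $-1$ for $v\in V_1$, and give each $b_v$ weight $0$. Every pair of $E_1$ contributes weight $0$, and every pair of $E_1'$ contributes at most $0$. Comparing weights gives $2n\le2q$, as claimed. Hence $n'=n$, $a^{E_1'}=a^{E_1}$ and $b^{E_2'}=b^{E_2}$. Lemma~\ref{lem:chords}(b) yields $E_1'=E_1$ and $E_2'=E_2$, a contradiction.
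\end{proof}

\begin{remark}\label{rem:numbering}
If \eqref{eq:numbering} fails, then (i)--(iii) do not even generate $I(G)$. Let $\{u,w\}\subseteq V_r$ meet $J$. Both tetrads \eqref{eq:tetrads} on $\{u,w,j_1,j_2\}$ then involve $\sigma_J$, so neither belongs to (ii). Therefore all listed polynomials vanish at the point with $\sigma_{uj_1}=\sigma_{wj_2}=1$ and all other coordinates zero. The invariant $\sigma_{uj_1}\sigma_{wj_2}-\sigma_{uj_2}\sigma_{wj_1}\in I(G)$ does not vanish there.
\end{remark}

\section{Conclusion and Open Questions}\label{sec:conclusion}

The lower bound on the dimension and the Gr\"obner basis rest on the same fact. A monomial in the loadings records one degree sequence for each factor, and the graphs that matter can be recovered from their degrees. For the dimension these graphs are near-stars, and for the Gr\"obner basis they are families of pairwise meeting chords. We have not addressed the ideal of two-factor models with more than two shared children, which is the subject of \cite[Conjecture~4.1]{DGPS25}.

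The proof of Theorem~\ref{thm:lower} applies to every valid collection $(A_h)$ with two properties: each matrix $N[A_h,V]$ has linearly independent rows, and no other valid collection has the same union and the same degrees for each $h$. We do not know whether the resulting lower bound is always attained.

\begin{question}
Does every factor analysis graph admit a valid collection with these two properties such that $\dim F(G)=|V|+\sum_h|A_h|$?
\end{question}

\end{document}
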